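# A short proof of the bound m(2l, r) ≤ 3l − 6 for disjoint perfect matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Mattiolo, Steffen and Wolf proved that for all $l\ge3$ and $r\ge2l$, some $2l$-edge-connected $r$-graph has at most $3l-6$ pairwise disjoint perfect matchings. We give a short, self-contained proof that treats all $l\ge 3$ alike. It consists of one local reduction and one count. The same count gives their conjectured bound $l-1$ whenever $r\ge l(2l-3)$.

## 1. Introduction

Graphs are finite and may have parallel edges, but no loops. For a vertex set $X$, let $\partial X$ be the set of edges with exactly one end in $X$, and let $d(X)=|\partial X|$. An *$r$-graph* is an $r$-regular graph with $d(X)\ge r$ for every $X$ of odd size. Let $m(\lambda,r)$ be the largest $k$ such that every $\lambda$-edge-connected $r$-graph has $k$ pairwise disjoint perfect matchings.

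**Previous results.** Rizzi [5] proved that $m(4,r)=1$ for all $r\ge4$. Mattiolo and Steffen [3], together with Ma, Mattiolo, Steffen and Wolf [2], showed that $m(r,r)\le r-3$ for even $r\ge4$. For higher connectivity, the best bound independent of $r$ that I know of is the main theorem of [1].

**Theorem 1** (Ma, Mattiolo, Steffen and Wolf). *If $l\ge3$ and $r\ge2l$, then $m(2l,r)\le3l-6$.*

The same authors conjecture that $m(2l,r)\le l-1$ for all $l\ge2$ and $r\ge2l$.

**What is new.** For $r\le3l-4$, Theorem 1 is witnessed by a graph on ten vertices, so its substance is the range $r\ge3l-3$. In that range we prove a stronger statement by a simpler argument.

**Theorem 2.** *If $l\ge3$ and $r\ge3l-3$, then*
$$m(2l,r)<\frac{(l-1)\,r}{r-2l+3}.$$

In particular, $m(2l,r)\le2l-3$ for $r\ge4l-6$, and $m(2l,r)\le l-1$ for $r\ge l(2l-3)$. So for each $l\ge3$ the conjecture holds for all but finitely many $r$. We do not settle it for the remaining $r$.

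**Comparison with the earlier proof.** The only earlier proof of Theorem 1 that I know is the one in [1]. It is an induction on $r$ that carries along a perfect matching whose edges all have high multiplicity. It needs base graphs that already have few disjoint perfect matchings, and it uses different ones for $l\ge4$ and $l=3$. For $l=3$ it imports a gadget lemma and a large graph from [2], modifies that graph at four vertices, and specifies the required matching in figures.

Here $r$ stays fixed, and there is no auxiliary matching, no base counterexample and no special case $l=3$. We show that one may cap, at $l-1$, the number of edges used from each of any chosen parallel classes of size at most $r-2l+3$ (Lemma 5). We then count edges in one explicit graph. That graph is $r$-edge-colourable, so it is automatically an $r$-graph. No result of [1] or [2] is assumed.

**Credit.** The weighted Petersen graphs and the operation of splicing them into parallel edges come from Rizzi [5] and from [1]. Lemma 3 and its short proof are essentially from [1], and Lemma 4 is a standard uncrossing argument. The hubs in Section 4 are in the spirit of Meredith's extension [4]. The closing parity argument on triangles adapts an idea from [2, 3].

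## 2. Two routine lemmas

Fix $l\ge3$ and $r\ge2l$, and put $k=m(2l,r)$. Call a graph *good* if it is a $2l$-edge-connected $r$-graph. Equivalently, it is $r$-regular of even order, and every nonempty proper vertex set $X$ satisfies
$$d(X)\ge r\ \text{ if $|X|$ is odd},\qquad d(X)\ge2l\ \text{ if $|X|$ is even}.\tag{1}$$
Condition (1) is unchanged when $X$ is replaced by its complement.

A *packing* is a set of pairwise disjoint perfect matchings. Thus every good graph has a packing of size $k$. A *bundle* is the set of all edges joining two given adjacent vertices. Recall that if $|X|$ is odd, every perfect matching has an odd number of edges in $\partial X$.

The Petersen graph $P$ has exactly six perfect matchings $M_1,\dots,M_6$. Every edge lies in exactly two of them, and any two share exactly one edge.

To check this classical fact, write the edges as $p_ip_{i+1}$, $q_iq_{i+2}$ and spokes $p_iq_i$, with indices modulo 5. A perfect matching has an odd number of spokes. It cannot have exactly three, since the two remaining indices would differ both by $\pm1$ and by $\pm2$. So it is the set $M_6$ of all spokes, or one of
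$$M_i=\{p_iq_i,\ p_{i+1}p_{i+2},\ p_{i+3}p_{i+4},\ q_{i+1}q_{i+3},\ q_{i+2}q_{i+4}\},\qquad 1\le i\le5.$$
The intersections can be read off from this list.

Let $a=(a_1,\dots,a_6)$ be nonnegative integers with sum $r-3$. Form $P(a)$ by replacing the common edge of $M_i$ and $M_j$ with a bundle $B_{ij}$ of size $a_i+a_j+1$, for all $i<j$. Each perfect matching of $P(a)$ is a copy of some $M_i$, and we call $i$ its *type*. A packing with $n_i$ matchings of each type $i$ uses exactly $n_i+n_j$ edges of $B_{ij}$.

**Lemma 3.** *If every bundle of $P(a)$ has size at most $r-l$, then $P(a)$ is good.*

*Proof.* We have $d(X)=\sum_i(a_i+\frac12)\,|M_i\cap\partial_PX|$. This equals $r$ when $|X|=1$, and is at least $r$ when $|X|$ is odd.

If $|X|$ is even, we may assume by complementing that $|X|\in\{2,4\}$. Since $P$ has girth 5, the set $X$ induces a forest in $P$. Hence two of its vertices have at most one neighbour in $X$. Each of them sends at least $l$ edges of $P(a)$ out of $X$. ∎

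Write $G/A$ for the graph obtained from $G$ by identifying the vertices of $A$ and deleting the resulting loops.

**Lemma 4.** *If $V(G)$ is partitioned into sets $A$ and $C$ such that $G/A$ and $G/C$ are good, then $G$ is good.*

*Proof.* The hypothesis implies that $G$ is $r$-regular, that $|A|$ and $|C|$ are odd, and that $d(A)=r$. It also gives (1) for every nonempty subset of $A$ or of $C$, and hence for the complements of such sets.

Let $X$ be any other nonempty proper vertex set. By complementing, assume that $|X\cap A|$ is odd. Then $d(X\cap A)\ge r=d(A)$, so the submodular inequality
$$d(X)+d(A)\ge d(X\cap A)+d(X\cup A)$$
gives $d(X)\ge d(X\cup A)$. The set $X\cup A$ is the complement of a nonempty subset of $C$, so it satisfies (1). Its size has the same parity as $|X|$, so $X$ satisfies (1) too. ∎

## 3. Capping bundles

Suppose that some bundles of a graph are *marked*. Call a packing *light* if it uses at most $l-1$ edges of each marked bundle.

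**Lemma 5.** *Let $G$ be a good graph in which every marked bundle has size at most $r-2l+3$. Then $G$ has a light packing of size $k$.*

*Proof.* We use induction on $\sum4^{|B|}$, where the sum is over the marked bundles $B$. If they all have size at most $l-1$, then every packing is light and we are done. Otherwise, let $B$ be a marked bundle of size $b\ge l$, with ends $u$ and $v$. We will trade $B$ for three marked bundles of size $b-1$.

Let
$$H=P(r-b-l+1,\ l-2,\ b-2,\ 0,\ 0,\ 0).$$
The six entries sum to $r-3$, and each of the first three is at least $l-2$. Every pair of entries omits one of these three, so every bundle has size at most $(r-3)-(l-2)+1=r-l$. By Lemma 3, $H$ is good. Moreover,
$$|B_{12}|=r-b,\qquad |B_{34}|=|B_{35}|=|B_{36}|=b-1,\qquad |B_{45}|=|B_{46}|=|B_{56}|=1.$$

Form $G'$ from disjoint copies of $G-B$ and $H-B_{12}$ by identifying the two ends of $B_{12}$ with $u$ and $v$, respectively. Partition $V(G')$ into $A=V(H)\setminus\{v\}$ and $C=V(G)\setminus\{u\}$. The cut $\partial A$ consists of

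- the $b$ edges of $H-B_{12}$ at $v$, which become $B$ when $A$ is contracted;
- the $r-b$ edges of $G-B$ at $u$, which become $B_{12}$ when $C$ is contracted.

Thus $G'/A=G$ and $G'/C=H$, and $G'$ is good by Lemma 4.

In $G'$, keep the marks on the other bundles of $G$, and also mark $B_{34}$, $B_{35}$ and $B_{36}$. Since $3\cdot4^{b-1}<4^b$, induction gives a light packing of $G'$ of size $k$.

Each matching in this packing has an odd number of edges in $\partial A$. It has at most two, because every edge of $\partial A$ meets $u$ or $v$. So it has exactly one. The packing therefore induces packings of size $k$ in both $G$ and $H$. A matching uses $B$ in $G$ exactly when it avoids $B_{12}$ in $H$, that is, when its type in $H$ is 3, 4, 5 or 6.

Let $n_i$ be the number of matchings of type $i$ in $H$. Since $B_{45}$, $B_{46}$ and $B_{56}$ are single edges, at most one of $n_4,n_5,n_6$ is nonzero. Hence, for some $j\in\{4,5,6\}$, the number of edges used from $B$ is
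$$n_3+n_4+n_5+n_6=n_3+n_j\le l-1,$$
where the inequality holds because $B_{3j}$ is marked. The other marked bundles of $G$ are marked in $G'$ as well, so the packing of $G$ is light. ∎

## 4. Proof of Theorem 2

Let $r\ge3l-3$. Put $s=2l-3$ and $t=r-s$, so that $s,t\ge l$. We must show that $kt<(l-1)r$.

**The graph.** Let $N$ consist of a triangle $xyz$ and three pendant vertices $x',y',z'$, with the following bundle sizes.

| Bundles | Size of each |
|---|---|
| $xy$ | $l-1$ |
| $xz,\ yz$ | $l-2$ |
| $xx',\ yy',\ zz'$ (marked) | $t$ |

Then $x$ and $y$ have degree $r$, the vertex $z$ has degree $r-1$, and $x',y',z'$ have degree $r-s$.

Take $r$ disjoint copies $N_i$ of $N$, for $i\in\mathbb Z_r$, and write $v_i$ for the copy of $v$ in $N_i$. For each vertex $v$ of $N$, add $r-\deg_N(v)$ new vertices, called the *hubs of $v$*. Join each hub of $v$ by a single edge to each of the $r$ copies of $v$. The resulting graph $F$ is $r$-regular. Each of $x',y',z'$ has $s$ hubs, and $z$ has a single hub $w$.

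**$F$ is an $r$-graph.** Properly colour the edges of $N$ with colours from $\mathbb Z_r$ as follows. Give the $3l-5\le r$ triangle edges distinct colours, and give each pendant bundle colours still free at its end in the triangle.

Label the hubs of each vertex $v$ bijectively with the colours missing at $v$. In $N_i$, add $i$ to every colour. Give colour $c+i$ to the edge from $v_i$ to the hub of $v$ labelled $c$. Every vertex of $F$ now sees each colour exactly once. So $F$ has $r$ disjoint perfect matchings, and $d(X)\ge r$ whenever $|X|$ is odd.

**$F$ is $2l$-edge-connected.** Let $X$ be a nonempty proper vertex set. Since $N$ is connected, any two hubs are joined by $r$ edge-disjoint paths, one through each $N_i$. So $d(X)\ge r\ge 2l$ if $X$ separates two hubs. Otherwise, by complementing, assume that $X$ contains no hub.

The marked bundles partition the non-hub vertices into pairs $\{v_i,v_i'\}$. Each pair that meets $X$ has a vertex in $X$ sending at least $l$ edges out of $X$. Indeed, if $v_i'\in X$, it sends $s$ edges to hubs, and otherwise $v_i$ sends $t$ edges to $v_i'$. Hence $d(X)\ge2l$ if $X$ meets two pairs. If $X$ lies within one pair, then $d(X)$ is $r$ or $2s$, and both are at least $2l$.

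**The count.** By Lemma 5, $F$ has a light packing of size $k$. Every perfect matching matches exactly $s$ of the $r$ copies of $x'$ to hubs. It matches the other $t$ copies along marked bundles $x_ix_i'$. There are $r$ such bundles, each used at most $l-1$ times, so
$$kt\le(l-1)r.$$

Suppose that equality holds. Then every bundle $x_ix_i'$ is used exactly $l-1$ times, and by the same count so is every $y_iy_i'$ and every $z_iz_i'$. Let $e_i$ be the number of used edges inside the triangle $x_iy_iz_i$. Let $\varepsilon_i\in\{0,1\}$ record whether the edge $wz_i$ is used. Each vertex of the triangle meets $k$ used edges, so
$$3k=2e_i+3(l-1)+\varepsilon_i.$$
By parity, all the $\varepsilon_i$ are equal. Counting at $w$ gives $k=\sum_i\varepsilon_i\in\{0,r\}$. But $k=(l-1)r/t$ lies strictly between $0$ and $r$, since $t\ge l$. This contradiction proves that $kt<(l-1)r$. ∎

## 5. Proof of Theorem 1

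Suppose first that $r\ge3l-3$. The bound in Theorem 2 decreases as $r$ grows, so
$$k<\frac{(l-1)(3l-3)}{l}=3l-6+\frac3l\le3l-5.$$
Hence $k\le3l-6$.

Now let $2l\le r\le3l-4$. Since $r-3<3l-6\le6\lfloor(l-1)/2\rfloor$, we can choose six integers $a_i$ with $0\le a_i\le(l-1)/2$ and sum $r-3$. Every bundle of $P(a)$ then has size at most $l\le r-l$, so $P(a)$ is good by Lemma 3.

Take a packing of $P(a)$ of size $k$, with $n_i$ matchings of type $i$. Since $n_i+n_j\le a_i+a_j+1$, any two of the six integers $n_i-a_i$ sum to at most 1. In particular, the two largest sum to at most 1, and the other four are at most 0. Therefore
$$k=\sum_i n_i\le\sum_i a_i+1=r-2\le3l-6.\qquad∎$$
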